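# Threshold saturation for nonbinary SC-LDPC codes by a running maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andriyanova and Graell i Amat showed that nonbinary spatially coupled LDPC ensembles on the binary erasure channel decode up to the potential threshold, provided a potential function exists. We give a short, self-contained proof of their theorem, with the same bound on the coupling width. The running maximum of a coupled fixed point is a monotone subsolution, and one finite summation by parts bounds the potential at its top value. The proof uses no auxiliary recursion, coupled potential, Hessian estimate or continuum limit. We also construct the matrix whose existence the theorem assumes, which makes the result unconditional.

## 1. Previous results and what is new

Threshold saturation was first proved by Kudekar, Richardson and Urbanke [2], for binary codes. The standard simple proof is due to Yedla, Jian, Nguyen and Pfister [3]. It has five steps:

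1. Introduce a one-sided recursion, and show that it dominates the true one and converges to a spatially monotone fixed point.
2. Define a potential for the whole chain and compute its gradient.
3. Estimate the change of this potential under a shift.
4. Bound its Hessian uniformly in the chain length.
5. Obtain a contradiction from Taylor's theorem.

Andriyanova and Graell i Amat [1, Theorem 3] applied this argument to nonbinary ensembles. They prove monotonicity of the updates by a long calculation with Gaussian binomial coefficients. Their theorem assumes that a certain matrix $D$ exists, which they checked numerically in many cases.

Zhang, Xu, Xu, Zeng and Sheng [4] constructed a potential for all parameters from a duality rule for entropy, and proved saturation and a converse. They follow Kumar, Young, Macris and Pfister [5], who extended the argument above to message densities. That argument is still in current use, for example in [6].

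A second approach integrates along a monotone spatial profile. Kudekar, Richardson and Urbanke [7] developed it for scalar recursions. Kasai [8] recently proved an exact endpoint identity for monotone vector profiles on the real line, with diagonal $D$, and applied it to subsolutions. His aim is a multidimensional theorem. He obtains the profile as the limit of a capped recursion, assumes contraction near zero, and returns to the lattice by approximation, without a closed-form width.

**What is new.** We prove [1, Theorem 3] in two finite steps.

- A *running maximum* turns any coupled fixed point into a monotone subsolution that is constant outside a finite interval. This replaces the one-sided or capped recursion, with its comparison and convergence arguments. To my knowledge this step is new in this setting.
- A *three-term identity* for this subsolution replaces steps 2–5 above. Two terms are bounded by lower Riemann sums, and the third is of order $1/w$. The identity is a lattice counterpart of the integration identities in [7, 8], and it gives the width bound directly.

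We also reduce monotonicity of the updates to inclusion of subspaces. The complete proof is Section 3.

Section 4 gives an explicit $D$ with every property required in [1]. For this matrix the constant $mK/2$ in the width bound can be replaced by $m\varepsilon$. The idea of building the potential from entropy is that of [4, 5], and we do not claim the existence of a potential as new.

No proof below relies on a result from the cited papers. As in [1], we do not address whether the potential threshold equals the MAP threshold.

## 2. Setting and statements

Fix integers $m\ge1$ and $d_v,d_c\ge2$, and an erasure probability $\varepsilon\in[0,1]$.

### The updates

Decoder messages are subspaces of $\mathbb F_2^m$ [9]. As in [1], we describe a random subspace $S$ by its *tail vector* $x$, with coordinates $x(r)=\Pr(\dim S\ge r)$. Tail vectors form the set
$$\mathcal X=\{x\in\mathbb R^m:\ 1\ge x(1)\ge\dots\ge x(m)\ge0\}.$$
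Vectors are rows. Inequalities and maxima are coordinatewise. The set $\mathcal X$ is convex and closed under maxima.

Choose a uniformly random ordered basis of $\mathbb F_2^m$, and let $V_r$ be the span of its first $r$ vectors. Independently choose $\theta$ uniform in $(0,1)$. For $x\in\mathcal X$ put
$$S(x)=V_N,\qquad N=\#\{r:\ x(r)\ge\theta\}.$$
Then $S(x)$ has tail vector $x$ and is uniform given its dimension. Its law is an affine function of $x$.

Let $S_0,S_1,\dots$ be independent copies of the random map $S$, and let $p$ be the tail vector of the $\mathrm{Binomial}(m,\varepsilon)$ distribution. The variable-node and check-node updates are
$$
\begin{aligned}
f(y)&=\text{tail vector of }\ S_0(p)\cap S_1(y)\cap\dots\cap S_{d_v-1}(y),\\
g(x)&=\text{tail vector of }\ S_1(x)+\dots+S_{d_c-1}(x).
\end{aligned}\tag{1}
$$
These are polynomial maps $\mathcal X\to\mathcal X$ with $f(0)=g(0)=0$.

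Intersections and sums of independent $GL_m(\mathbb F_2)$-invariant subspaces are again invariant, hence uniform given their dimension. So the two subspaces in (1) have the laws of $S(f(y))$ and $S(g(x))$. For the same reason, (1) agrees with the updates in [1]: the coefficients used there are, by definition, the dimension distributions of the intersection and the sum of two independent uniform subspaces.

### The coupled system

Fix a chain length $L\ge1$ and a width $w\ge1$. For sequences of vectors indexed by $i\in\mathbb Z$, put
$$(Av)_i=\frac1w\sum_{k=0}^{w-1}v_{i+k},\qquad (A^*u)_i=\frac1w\sum_{k=0}^{w-1}u_{i-k},$$
and let $f$ and $g$ act term by term.

A state is a sequence $\xi$ in $\mathcal X$ that vanishes outside $1\le i\le L+w-1$. Coupled density evolution is the map
$$
\xi\mapsto A^*z,\qquad
z_i=\begin{cases}f\big((Ag(\xi))_i\big),&1\le i\le L,\\ 0,&\text{otherwise.}\end{cases}\tag{2}
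$$

### The potential

Following [1, Definition 3], call a symmetric invertible $m\times m$ matrix $D$ with positive entries *admissible* if, for every $\varepsilon$, there are scalar functions $F,G$ with
$$\nabla F(y)=f(y)D,\qquad \nabla G(x)=g(x)D,\qquad F(0)=G(0)=0.$$
Write $\langle x,y\rangle=xDy^{\mathsf T}$. The potential is
$$U(x)=\langle x,g(x)\rangle-G(x)-F(g(x)).$$

Let $\mathcal B(\varepsilon)$ be the set of $x\in\mathcal X$ whose iterates under $f\circ g$ tend to $0$. The energy gap and the potential threshold are
$$\Delta E(\varepsilon)=\inf_{x\in\mathcal X\setminus\mathcal B(\varepsilon)}U(x),\qquad
\varepsilon^*=\sup\{\varepsilon:\ \Delta E(\varepsilon)>0\}.$$
The convention $\inf\emptyset=+\infty$ covers the range below the uncoupled belief-propagation threshold.

Let $\|\cdot\|$ be the maximum norm on vectors and the induced norm on matrices. Let $\alpha,\beta,\gamma$ be the suprema over $\mathcal X$ of $\|g'\|,\|g''\|,\|f'\|$, and put
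$$K=\|D\|\,(\alpha+\beta+\alpha^2\gamma).$$
(Taking the infimum and suprema over the cube $[0,1]^m$ could only lower $\Delta E$ and raise $K$. The condition $w\,\Delta E>mK/2$ would then be more restrictive.)

**Theorem 1** ([1, Theorem 3]). *Let $D$ be any admissible matrix, and let $\varepsilon<\varepsilon^*$. Then $\Delta E(\varepsilon)>0$. For every $L$ and every*
$$w>\frac{mK}{2\,\Delta E(\varepsilon)},$$
*the only fixed point of (2) is $0$, and density evolution converges to it.*

**Theorem 2.** *For each $m$, the matrix $D$ defined in (6) below is admissible for all $d_v,d_c$. For this matrix, the conclusion of Theorem 1 also holds whenever $\varepsilon<\varepsilon^*$ and $w>m\varepsilon/\Delta E(\varepsilon)$.*

## 3. Proof of Theorem 1

### Monotonicity

If $x\le x'$, then $S(x)\subseteq S(x')$ by construction. Sums and intersections preserve inclusion, so $f$ and $g$ are nondecreasing. Since $p$ is nondecreasing in $\varepsilon$, so is $f$.

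Let $s\le s'$ in $\mathcal X$. Then $G(s')-G(s)=\int_0^1\langle g(s+t(s'-s)),\,s'-s\rangle\,dt$, and likewise for $F$. The entries of $D$ are nonnegative, so the integrands are smallest at $t=0$. Hence
$$
\langle g(s),s'-s\rangle\le G(s')-G(s),\qquad
\langle f(s),s'-s\rangle\le F(s')-F(s).\tag{3}
$$

### The key inequality

**Lemma.** *If (2) has a nonzero fixed point, then some nonzero $a\in\mathcal X$ satisfies*
$$a\le f(g(a))\qquad\text{and}\qquad U(a)\le\frac{\langle a,g(a)\rangle}{w}.$$

*Proof.* **Step 1: take the running maximum.** Let $\xi=A^*z$ be the fixed point, with $z$ as in (2). Then $z\ne0$. The map $T=f\circ A\circ g\circ A^*$ on $\mathcal X^{\mathbb Z}$ preserves order and commutes with shifts. By (2), $z\le Tz$. Put
$$u_i=\max_{j\le i}z_j\in\mathcal X .$$
For each $n\ge0$, the shifted sequence $(z_{i-n})_{i\in\mathbb Z}$ lies below $u$. Therefore $z_{i-n}\le(Tz)_{i-n}\le(Tu)_i$. Maximizing over $n$ gives $u\le Tu$.

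Set
$$x=A^*u,\qquad v=g(x),\qquad y=Av,\qquad a=u_L\ne0,\qquad b=g(a).$$
The sequences $u,x,v,y$ are nondecreasing and vanish for $i\le-w$. For $i\ge L+w$ we have $u_i=x_i=a$ and $v_i=y_i=b$. The inequality $u\le Tu$ says that $u_i\le f(y_i)$ for all $i$. Taking $i$ large gives $a\le f(b)$, the first claim.

**Step 2: sum by parts.** For a sequence $s$, write $\delta s_i=s_i-s_{i-1}$. All sums below have finitely many nonzero terms. Telescoping $\langle x_i,v_i\rangle$ gives
$$\langle a,b\rangle=\sum_i\langle v_{i-1},\delta x_i\rangle+\sum_i\langle x_i,\delta v_i\rangle .$$
Since $x=A^*u$ and $\delta y=A\,\delta v$, a change of index turns the last sum into $\sum_i\langle u_i,\delta y_i\rangle$. Writing $u_i=u_{i-1}+\delta u_i$, we obtain
$$
\langle a,b\rangle=\sum_i\langle v_{i-1},\delta x_i\rangle+\sum_i\langle u_{i-1},\delta y_i\rangle+\sum_i\langle\delta u_i,\delta y_i\rangle .\tag{4}
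$$
All increments are nonnegative, so the three sums are bounded as follows.

- The first is at most $G(a)$, by (3) and $v_{i-1}=g(x_{i-1})$.
- The second is at most $F(b)$, by (3) and $u_{i-1}\le f(y_{i-1})$.
- The third is at most $\langle a,b\rangle/w$, because $\delta y_i=(v_{i+w-1}-v_{i-1})/w\le b/w$ and $\sum_i\delta u_i=a$.

Thus $U(a)=\langle a,b\rangle-G(a)-F(b)\le\langle a,b\rangle/w$. ∎

### Conclusion

*The gap is positive.* As $\varepsilon$ increases, $f$ increases. Hence $\mathcal B(\varepsilon)$ shrinks, $F(y)=\int_0^1\langle f(ty),y\rangle\,dt$ increases, and $U$ decreases, all in the weak sense. So $\Delta E$ is nonincreasing, and it is positive for $\varepsilon<\varepsilon^*$.

*There is no nonzero fixed point.* Suppose there is one. Take $a$ from the Lemma and put $b=g(a)$. Since $0\ne a\le f(g(a))$, all iterates of $a$ are at least $a$. So $a\notin\mathcal B(\varepsilon)$, and
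$$w\,\Delta E(\varepsilon)\le\langle a,b\rangle.\tag{5}$$
It remains to compare constants. The mean value inequality gives $\|b\|\le\alpha\|a\|\le\alpha$. It also gives $\|a\|\le\|f(b)\|\le\gamma\alpha\|a\|$, so $\alpha\gamma\ge1$. Therefore
$$\langle a,b\rangle\le m\|D\|\,\alpha\le\frac m2\|D\|\,(\alpha+\alpha^2\gamma)\le\frac{mK}2 .$$
Together with (5), this contradicts the hypothesis on $w$.

*Convergence.* The map (2) is continuous and preserves order. Its iterates from the largest state decrease to a fixed point, which must be $0$. They dominate the iterates from every other state. ∎

## 4. Proof of Theorem 2

This section is not needed for Theorem 1. It shows that the hypothesis of that theorem can always be met.

Let $(W_s)$ be an independent copy of the random flag $(V_r)$. Put $H_{rs}=\mathbb E\dim(V_r\cap W_s)$ for $0\le r,s\le m$, and define
$$D_{rs}=H_{rs}-H_{r-1,s}-H_{r,s-1}+H_{r-1,s-1},\qquad 1\le r,s\le m.\tag{6}$$
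This matrix is symmetric. Since $H_{0s}=H_{r0}=0$, we have $H_{nn'}=\sum_{r\le n,\,s\le n'}D_{rs}$. Averaging over the two independent dimensions gives
$$\langle x,y\rangle=\mathbb E\dim\big(S_1(x)\cap S_2(y)\big),\qquad x,y\in\mathcal X.\tag{7}$$

**The functions $F$ and $G$.** Write $|x|=\sum_r x(r)=\mathbb E\dim S(x)$, and set
$$
\begin{aligned}
F(y)&=\frac1{d_v}\,\mathbb E\dim\big(S_0(p)\cap S_1(y)\cap\dots\cap S_{d_v}(y)\big),\\
G(x)&=|x|-\frac1{d_c}\,\mathbb E\dim\big(S_1(x)+\dots+S_{d_c}(x)\big).
\end{aligned}
$$
Both vanish at $0$. Regard the $d_v$ occurrences of $y$, or the $d_c$ occurrences of $x$, as separate arguments. Each expectation is symmetric in these arguments and affine in each one. Its gradient is therefore $d_v$, or $d_c$, times its gradient in the last argument.

Replace the last argument by $z$. By (7) and the formula $\dim(P+Q)=\dim P+\dim Q-\dim(P\cap Q)$, the two expectations become
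$$\langle f(y),z\rangle\qquad\text{and}\qquad |g(x)|+|z|-\langle g(x),z\rangle .$$
Differentiating in $z$ gives $\nabla F(y)=f(y)D$ and $\nabla G(x)=g(x)D$.

**Positive entries.** The same dimension formula gives
$$D_{rs}=\mathbb E\dim\frac{V_r\cap W_s}{(V_{r-1}\cap W_s)+(V_r\cap W_{s-1})}.$$
Let $e_1,\dots,e_m$ be the basis defining $(V_r)$. With positive probability, the basis defining $(W_s)$ is a reordering of it with $e_r$ in position $s$. Then $e_r$ lies in the numerator, while the denominator lies in the span of the other basis vectors. Hence $D_{rs}>0$.

**Invertibility.** Section 3 does not use this property, but the definition in [1] requires it. Let $\binom nk_2$ be the number of $k$-dimensional subspaces of $\mathbb F_2^n$. Counting the linear maps from $\mathbb F_2^n$ to a binary vector space with $t$ elements according to their kernels gives
$$t^n=\sum_{k=0}^n\binom nk_2\prod_{l=0}^{k-1}(t-2^l).$$
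This holds whenever $t$ is a power of $2$, so it is a polynomial identity. Differentiating at $t=1$ gives
$$n=\sum_{k\ge1}c_k\binom nk_2,\qquad c_k=\prod_{l=1}^{k-1}(1-2^l)\ne0 .$$
Apply this with $n=\dim(V_r\cap W_s)$ and take expectations. A fixed $k$-dimensional subspace lies in $V_r$ with probability $\binom rk_2/\binom mk_2$, and the two flags are independent. Thus
$$H_{rs}=\sum_{k=1}^m\binom rk_2\,\frac{c_k}{\binom mk_2}\,\binom sk_2 .$$
The matrix $\big(\binom rk_2\big)_{r,k=1}^m$ is triangular with unit diagonal. The row and column differences in (6) preserve the determinant of $(H_{rs})_{r,s=1}^m$. Hence
$$\det D=\prod_{k=1}^m\frac{c_k}{\binom mk_2}\ne0 .$$

**The width.** In (5) we have $a\le f(b)\le p$, the second inequality by (1). By (7), $\langle a,b\rangle\le|a|\le|p|=m\varepsilon$. So a nonzero fixed point forces $w\,\Delta E(\varepsilon)\le m\varepsilon$. ∎

For $m=2$, formula (6) gives $D=\frac13\begin{pmatrix}1&2\\2&1\end{pmatrix}$. Up to scale, this is the matrix found in [1, Example 2] by solving a linear system.

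## 5. Two complements

**The gap over fixed points.** The papers [3, 4] define the gap using only the nonzero fixed points of $f\circ g$. Inequality (5) also holds for this possibly larger gap.

To see this, take $a$ from the Lemma, and put $b=g(a)$, $a'=f(b)\ge a$ and $b'=g(a')\ge b$. By (3),
$$\langle a',b'\rangle-\langle a,b\rangle=\langle g(a),a'-a\rangle+\langle f(b),b'-b\rangle\le G(a')-G(a)+F(b')-F(b).$$
Thus $U(a')\le U(a)$. Repeating this, the iterates of $a$ increase to a nonzero fixed point whose potential is at most $U(a)$.

**A width of order $\Delta E^{-1/2}$ suffices.** Let $\mathbf 1=(1,\dots,1)$. Let $M$ bound $\sum_{r,s}|\partial_r\partial_s\psi|$ on $\mathcal X$ for every coordinate $\psi$ of $f$ and of $g$. Then the conclusion of Theorem 1 holds whenever $\varepsilon<\varepsilon^*$ and
$$w^2>\frac{M\,\langle\mathbf 1,\mathbf 1\rangle}{6\,\Delta E(\varepsilon)}.$$
For related discretization estimates in the scalar case, see [7].

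To prove this, use the symmetric product rule in Step 2. The same change of index gives
$$\langle a,b\rangle=\sum_i\Big\langle\frac{v_{i-1}+v_i}2,\delta x_i\Big\rangle+\sum_i\Big\langle\frac{u_{i-1}+u_i}2,\delta y_i\Big\rangle .$$
Since $v=g(x)$ and $u\le f(y)$, the right side is at most the sum of the trapezoid approximations to $G(a)$ and $F(b)$ along the paths $x$ and $y$.

Consider $\phi(t)=\langle g(x_{i-1}+t\,\delta x_i),\delta x_i\rangle$ on $[0,1]$. As $\|\delta x_i\|\le1/w$, its trapezoid error is at most
$$\frac1{12}\max|\phi''|\le\frac{M\,\langle\mathbf 1,\delta x_i\rangle}{12w^2}.$$
The same bound holds for $f$ along $y$. Summing over $i$ gives
$$\Delta E(\varepsilon)\le U(a)\le\frac{M\,\langle\mathbf 1,a+b\rangle}{12w^2}\le\frac{M\,\langle\mathbf 1,\mathbf 1\rangle}{6w^2}$$
whenever a nonzero fixed point exists. This proves the claim.
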